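\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fib}{\mathrm{fib}}

\title{Decompositions of the loop spaces of compact symmetric spaces at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each compact, simply-connected symmetric space $G/H$ with $G$ simple, we find all the primes at which $\Omega(G/H)$ is a product $X\times\Omega Y$, where $X$ and $Y$ have the cohomology of products of odd spheres. The factors are given explicitly. At odd primes such a decomposition exists in all but eleven cases, and in those eleven it does not exist. Homotopy exponent bounds are deduced.
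\end{abstract}

\maketitle

\section{Introduction}

Rationally, the loop space of a compact, simply-connected homogeneous space is a product of odd spheres and of loop spaces of odd spheres. One would like to know how much of this survives localization at a prime $p$. For Lie groups without $p$-torsion, the model answer is that of Mimura, Nishida and Toda \cite{MNT}: the group is a product of at most $p-1$ spaces, each with exterior cohomology.

In this paper a \emph{symmetric space} is a compact, simply-connected, irreducible symmetric space $G/H$ with $G$ simple. Kaji, Ohsita and Theriault \cite{KOT} decomposed $\Omega(G/H)$ into spheres, sphere bundles over spheres and their loop spaces when $p\geq5$ and $G$ is quasi-$p$-regular. At a fixed prime this covers finitely many spaces. They also treated $G=E_7$ at $p=7$, and left $G=E_8$ at $p=7$ open. Decompositions of looped Stiefel manifolds due to Beben \cite{Be} and Grbi\'c and Zhao \cite{GZ} extend the Grassmannian cases to ranks of order $p^2$. On the other hand, Mimura's calculations \cite{Mi} show that the loop space of the Cayley plane is not $S^7\times\Omega S^{23}$ at $2$ or at $3$.

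We remove all restrictions on the prime and the rank. Call a $p$-local space \emph{exterior} if its $\Z_{(p)}$-cohomology is an exterior algebra on finitely many odd dimensional generators. Every decomposition in \cite{KOT} has the form
\begin{equation}\label{form}
\Omega(G/H)\simeq_p X\times\Omega Y,\qquad X,\ Y\text{ exterior},\quad Y\text{ simply-connected}.
\end{equation}
Our main result, Theorem \ref{main}, is that \emph{a decomposition \eqref{form} exists if and only if one of the following holds:}
\begin{itemize}
\item $p\geq7$;
\item $p=5$ and $G/H$ is not $EVIII$ or $EIX$;
\item $p=3$ and $G/H$ is classical or of type $G$, $EIV$ or $EVII$;
\item $p=2$ and $G/H$ is isomorphic to a space of type $AII$, $AIII$, $CII$ or $EIV$, an odd sphere, $S^8$, or $SO(10)/(SO(2)\times SO(8))$.
\end{itemize}
The factors at odd primes are listed in Theorems \ref{classical} and \ref{exceptional}. In particular, the two cases left open in \cite{KOT} are
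\begin{align*}
\Omega EVIII&\simeq_7 B(7,19)\times S^{11}\times S^{15}\times\Omega S^{39}\times\Omega B(35,47,59),\\
\Omega EIX&\simeq_7 S^3\times S^{11}\times S^{19}\times\Omega S^{39}\times\Omega B(47,59).
\end{align*}
Here, as in \cite{MNT}, $B(\ldots)$ is an iterated spherical fibration with cohomology generators in the indicated dimensions. In all our examples consecutive generators are joined by $\cP^1$. For the classical types \eqref{form} is elementary, and for Grassmannians it is essentially in \cite{KOT,Be}. What we add there is a splitting of $\Omega Y$ in every rank, together with a proof that it is close to irreducible.

The positive results rest on a form of the decomposition in \cite{MNT} which is natural for homomorphisms. The negative results at odd primes come from a secondary operation which detects the $p$-torsion of $G$.

Section 2 constructs the natural decomposition, and Section 3 identifies the fibres that occur. Section 4 goes through Cartan's list. Section 5 shows that no other case decomposes and completes the proof of the main theorem. Section 6 gives exponent bounds.

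\section{A natural decomposition}

Spaces are localized at $p$, and (co)homology has coefficients in $\F_p$ unless stated otherwise. The prime $p$ is odd except in Section \ref{two} and Theorem \ref{main}. We begin with a variant of \cite[Lemma 4.1]{KOT}.

\begin{Lem}\label{null}
Let $\varphi\colon H\to G$ be a homomorphism. Let $u\colon X\to H$ and $v\colon Z\to H$ be maps whose product $u\cdot v\colon X\times Z\to H$ is a homotopy equivalence. If $\varphi u$ is null homotopic, then $\fib(\varphi)\simeq X\times\fib(\varphi v)$.
\end{Lem}

\begin{proof}
The map $\varphi\circ(u\cdot v)$ is homotopic to the projection to $Z$ followed by $\varphi v$.
\end{proof}

Let $G$ be a simply-connected compact Lie group without $p$-torsion. Then $H^*(G;\Z_{(p)})=\Lambda(P_G)$, where $P_G$ is the module of primitives. A primitive in dimension $2d-1$ is said to have \emph{degree} $d$ and \emph{weight} $d\bmod(p-1)$.

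Call a homomorphism $\varphi\colon K\to G$ of such groups \emph{admissible} if its complexification comes, up to conjugacy, from a homomorphism of split semisimple groups over $\Q$. The standard inclusions within the families $SU(n)$, $Sp(n)$ and $Spin(n)$ are admissible. So are the homomorphisms given by closed subsystems of the root system of $G$, as one sees from a Chevalley basis, and so are composites of these.

\begin{Lem}\label{adams}
If $\varphi$ is admissible, there are a primitive root $\ell$ modulo $p$ and self-maps $\psi$ of $K$ and $G$ such that $\varphi\psi\simeq\psi\varphi$ and $\psi^*$ multiplies primitives of degree $d$ by $\ell^d$.
\end{Lem}

\begin{proof}
The algebraic homomorphism is defined over $\Z[1/N]$ for some $N$. Choose a prime $\ell\nmid N$ which is a primitive root modulo $p$. By \cite[Chapter 8]{Fr}, $BG^\wedge_p$ is the $p$-completed \'etale homotopy type of the classifying space of the corresponding group over $\overline{\F}_\ell$, naturally for such homomorphisms. The Frobenius maps therefore give self-maps of $BK^\wedge_p$ and $BG^\wedge_p$ which commute with $B\varphi$. Restriction to a split torus shows that they act by $\ell^d$ on $H^{2d}(-;\Z_p)$.

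Now $BG_{(p)}$ is the homotopy pullback of $BG^\wedge_p\to(BG^\wedge_p)_\Q\leftarrow BG_\Q$. The last two spaces are products of even dimensional Eilenberg--Mac Lane spaces, while $BK$ and $BG$ have no odd rational cohomology. So a homotopy class of maps from $BK$ or $BG$ to $BG_{(p)}$ is the same as a pair of classes of maps to $BG^\wedge_p$ and $BG_\Q$ which agree in $\Q_p$-cohomology. The same holds for maps to $BK_{(p)}$. Thus the self-maps exist $p$-locally and still commute with $B\varphi$. Loop them.
\end{proof}

The use of Adams maps to split a single group is due to Wilkerson \cite{Wi}. We carry it out for two groups at once.

\begin{Thm}\label{natural}
An admissible homomorphism $\varphi\colon K\to G$ is equivalent to a product of maps $\varphi_i\colon K_i\to G_i$, for $i\in\Z/(p-1)$. The $\Z_{(p)}$-cohomology rings of $K_i$ and $G_i$ are the exterior algebras on the primitives of weight $i$, and $\varphi_i^*$ is the restriction of $\varphi^*$. Consequently
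\[\fib(\varphi)\simeq\prod_i F_i,\qquad F_i=\fib(\varphi_i).\]
\end{Thm}

\begin{proof}
Let $D$ be a finite set of positive integers containing the degrees of $K$ and $G$. On either group put $u_d(g)=\psi(g)g^{-\ell^d}$. Let $e_i$ be the composite, in a fixed order, of the $u_d$ with $d\in D$ and $d\not\equiv i$. Then $\varphi e_i\simeq e_i\varphi$. Let $K_i$ and $G_i$ be the mapping telescopes of $e_i$. The homotopy gives a map $\varphi_i\colon K_i\to G_i$ extending $\varphi$.

On a primitive of degree $c$ the map $e_i^*$ is multiplication by $\prod_d(\ell^c-\ell^d)$. This is a unit if $c\equiv i$ and is zero otherwise. Hence the cohomology of each telescope maps isomorphically onto the exterior algebra on the primitives of weight $i$. By Whitehead's theorem, $K\to\prod K_i$ and $G\to\prod G_i$ are equivalences.
\end{proof}

Using one $\ell$ and one $D$, the same proof decomposes all the maps in a finite chain of admissible homomorphisms simultaneously.

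\section{Identifying the fibres}

Let $\varphi$ be admissible, and assume that $\varphi^*\colon P_G\to P_K$ has torsion free cokernel. We say that $F_i$ has \emph{type} $(a_1,\dots,a_r;b_1,\dots,b_s)$ if, in weight $i$, the cokernel has a basis of degrees $a_1,\dots,a_r$ and the kernel has a basis of degrees $b_1,\dots,b_s$. Each $F_i$ is an $H$-space, being a retract of the loop space $\fib(\varphi)$.

\begin{Lem}\label{homology}
The homology of $F_i$ is torsion free and has the Poincar\'e series of $\prod S^{2a_j-1}\times\prod\Omega S^{2b_j-1}$. If $r\leq1$, the connecting map $\partial_i\colon\Omega G_i\to F_i$ identifies $H_{\mathrm{even}}(F_i)$ with a quotient algebra of $H_*(\Omega G_i)$ which is polynomial on classes of dimensions $2b_j-2$.
\end{Lem}

\begin{proof}
The Eilenberg--Moore spectral sequence has
\[E_2=\mathrm{Tor}_{H^*(G_i)}(H^*(K_i),\F_p)=\Lambda(u_1,\dots,u_r)\otimes\Gamma[v_1,\dots,v_s],\]
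with $|u_j|=2a_j-1$ and $|v_j|=2b_j-2$. This has the Poincar\'e series of $H^*(F_i;\Q)$. So the spectral sequence collapses and there is no torsion.

If $r\leq1$ the even part is $\Gamma[v_1,\dots,v_s]$, which injects into the collapsing spectral sequence for $\Omega G_i$. Thus $\partial_{i*}$ is onto $H_{\mathrm{even}}(F_i)$. It is a map of $H_*(\Omega G_i)$-modules, so it kills the ideal generated by the image of $\widetilde H_*(\Omega K_i)$. The quotient by this ideal is generated by classes of dimensions $2b_j-2$. Comparing Poincar\'e series finishes the proof.
\end{proof}

\begin{Lem}\label{spheres}
If $F_i$ has type $(\emptyset;b)$, then $F_i\simeq\Omega S^{2b-1}$. If it has type $(a;b)$ with $a<b$ and $\pi_{2b-3}(S^{2a-1})=0$, then $F_i\simeq S^{2a-1}\times\Omega S^{2b-1}$.
\end{Lem}

\begin{proof}
In both cases the $(2b-2)$-cell of $F_i$ is attached trivially. So a generator $\partial_{i*}(w)$ of $H_{2b-2}(F_i)$ is spherical. Extend the resulting map $S^{2b-2}\to\fib(\varphi)$ to a loop map on $\Omega S^{2b-1}$, and project to $F_i$. Since $\Omega G\to\fib(\varphi)$ is a loop map, the $n$-th power of the generator goes to $\partial_{i*}(w^n)$. By Lemma \ref{homology} we have an isomorphism onto $H_{\mathrm{even}}(F_i)$, which proves the first statement.

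For the second, multiply by the inclusion of the bottom cell. The resulting map is injective on primitives in homology, hence injective. It is an isomorphism by a dimension count.
\end{proof}

\begin{Lem}\label{quotient}
Let $\pi\colon G_i\to Y$ be a map to a simply-connected space with $\pi\varphi_i$ null homotopic. Suppose that $H^*(G_i)\cong H^*(Y)\otimes H^*(K_i)$ as algebras, with $\pi^*$ the inclusion and $\varphi_i^*$ the projection. Then $F_i\simeq\Omega Y$.
\end{Lem}

\begin{proof}
A null homotopy gives a map $F_i\to\Omega Y$. By change of rings it induces an isomorphism of Eilenberg--Moore $E_2$-terms.
\end{proof}

One fibre needs more work. Cohen and Neisendorfer \cite{CN} associate functorially to a complex $A$ with at most $p-2$ cells, all odd dimensional, an $H$-space $M(A)$ with homology $\Lambda(\widetilde H_*(A))$. The functor takes cofibrations of such complexes to fibrations. A map $f\colon A\to G$ gives a map $\bar f\colon M(A)\to\Omega\Sigma A\to G$ which agrees with $f$ on $\widetilde H_*(A)$ and is natural in $A$ and for homomorphisms of $G$; see \cite[Theorem 2.2 and the proof of Theorem 2.4]{KOT}.

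Let $p=7$, and let $A_5$ be the wedge summand of $\Sigma\CP^{29}$ with cells in dimensions $11,23,35,47,59$ \cite{MNT0}. Consecutive cells are joined by $\cP^1$. Write $A_k$ for the subcomplex formed by the first $k$ cells. We take $B(35,47,59)=M(A_5/A_2)$, and we have $B(47,59)\simeq M(A_5/A_3)$.

\begin{Prop}\label{seven}
Let $p=7$ and $r\in\{2,3\}$. Suppose that
\[H^*(K_0)=\Lambda(x_{11},x_{23},\dots,x_{12r-1}),\qquad H^*(G_0)=\Lambda(x_{23},x_{35},x_{47},x_{59}),\]
that $\cP^1$ joins consecutive generators in both, and that $\varphi_0^*(x_{23})\neq0$. Then $F_0\simeq S^{11}\times\Omega M(A_5/A_r)$.
\end{Prop}

\begin{proof}
Let $(Z,D)$ be $(K_0,A_k)$ or $(G_0,A_k/S^{11})$, and put $n=12k+10$. Suppose that there is a map $D\to Z$ which is nonzero on the bottom cohomology class, and that $Z$ has a generator $z$ in dimension $n+1$. We claim that $\pi_n(Z)=0$.

Let $t\leq3$ be the number of cells of $D$. By the action of $\cP^1$, the map detects the first $t$ generators of $H^*(Z)$. So $M(D)\to Z$ is injective in homology, and the first nonzero relative group is $\Z_{(7)}$ in dimension $n+1$. Hence $\pi_n(Z)$ is the quotient of $\pi_n(M(D))$ by one element $\alpha$, the attaching map of the cell dual to $z$. The space $M(D)$ is built by fibrations from $t$ spheres, each with $\pi_n\cong\Z/7$ \cite{To}. Thus $\pi_n(M(D))$ has order at most $7^t$.

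As $Z$ is torsion free, the bottom class is the leading term of the Chern character of some $\xi\in K^{-1}(Z)_{(7)}$. The operation $\cP^t$ takes the bottom class to a nonzero multiple of $z$. By Adams' integrality theorem \cite{Ad2}, the coefficient of $z$ in $\mathrm{ch}\,\xi$ is therefore a unit times $7^{-t}$. Chern characters on spheres are integral, so $z$ takes values divisible by $7^t$ on spherical classes. Hence $\alpha$ has order at least $7^t$, and the claim follows.

By the claim, the bottom cell of $K_0$ extends one cell at a time to a map $A_r\to K_0$. Its composite with $\varphi_0$ factors through $A_r/S^{11}$ and is nonzero on $H^{23}$. By the claim again, it extends to a map $A_5/S^{11}\to G_0$. These two maps induce equivalences $M(A_r)\simeq K_0$ and $M(A_5/S^{11})\simeq G_0$. By naturality, $\varphi_0$ becomes the composite
\[M(A_r)\longrightarrow M(A_5)\longrightarrow M(A_5/S^{11}).\]
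The middle space exists because $A_5$ has $p-2$ cells. Taking fibres gives a fibration $\Omega M(A_5/A_r)\to F_0\to S^{11}$, which has a section by connectivity. Since $F_0$ is an $H$-space, we may multiply the section by the fibre inclusion to obtain the equivalence.
\end{proof}

\section{Case by case analysis}

\subsection{Classical cases}

Write $n'$ for the largest odd integer not exceeding $n$. We use the following facts, valid at odd primes \cite{Ha1}. The groups $Sp(n)$ and $SO(2n+1)$ are retracts of $SU(2n)$ and $SU(2n+1)$, and the quotients are exterior. If $r_v$ is the reflection in a unit vector $v$, then
\[u\colon S^{2n-1}\to SO(2n),\qquad u(v)=r_vr_{e_1},\]
and the inclusion of $SO(2n-1)$ give an equivalence $S^{2n-1}\times SO(2n-1)\simeq SO(2n)$. Finally, the self-map $g\mapsto gg^T$ of $U(n)$ doubles primitives of odd degree and kills those of even degree.

\subsubsection{Types $AI$, $AII$}
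Only $SU(2n)/SO(2n)$ is not itself exterior. Moving the eigenvalue $-1$ of $r_v$ and $r_{e_1}$ to $1$ along conjugate paths shows that $u$ is null homotopic in $SU(2n)$. Lemma \ref{null} gives \eqref{form} with $X=S^{2n-1}$ and $Y=SU(2n)/SO(2n-1)$.

The space $Y$ fibres over $S^{4n-1}$. The map $Y\to SU(2n)/Sp(n)$ induced by $g\mapsto gg^T$ is an equivalence on the fibre. So $Y\simeq S^{4n-1}\times SU(2n)/Sp(n)$.

\subsubsection{Types $AIII$, $CII$, $BDI$}
Let $G(n)$ be $U(n)$, $Sp(n)$ or $SO(n)$, and let $n=m+l$ with $m\leq l$. The two block inclusions of $G(m)$ in $G(n)$ are homotopic. So Lemma \ref{null}, applied to $g\mapsto(g,g^{-1})$, gives the integral equivalence
\begin{equation}\label{grass}
\Omega\bigl(G(n)/(G(m)\times G(l))\bigr)\simeq G(m)\times\Omega(G(n)/G(l))
\end{equation}
of \cite[Section 5.1]{KOT}. Complex and quaternionic Stiefel manifolds are exterior.

In the real case we argue as in \cite{Be}. If $l$ is even, then $u\colon S^{l-1}\to SO(l)$ extends over $S^l$ in $SO(n)$, so it is null homotopic there and $S^{l-1}$ splits off. If $n$ is even, we use $SO(n)\simeq S^{n-1}\times SO(n-1)$. What remains is the loop space of the exterior space $SO(n')/SO(l')$.

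\subsubsection{Types $CI$, $DIII$}
Since $SO(2n+2)/U(n+1)=SO(2n+1)/U(n)$, we consider $\varphi\colon U(n)\to G$ with $G=Sp(n)$ or $SO(2n+1)$. Let $\rho\colon U(N)\to G$ be a retraction for the standard representation, and put $k=[n/2]$. The map
\[U(n')/SO(n')\times Sp(k)\to U(n),\qquad(g,h)\mapsto gg^Th,\]
is an isomorphism on the indecomposables in cohomology, so it is an equivalence.

The composite $U(n)\to G\to U(N)$ is homotopic to $A\mapsto A\bar A$. This is constant on symmetric unitary matrices. Applying $\rho$, we see that $\varphi$ is null homotopic on the first factor. On $Sp(k)$ it is homotopic to
\[Sp(k)\xrightarrow{\,h\mapsto h^2\,}Sp(k)\hookrightarrow Sp(n)\xrightarrow{\ \rho\ }G.\]
The first and last maps are isomorphisms on indecomposables, hence equivalences. Lemma \ref{null} now applies.

\medskip
We have proved the following.

\begin{Thm}\label{classical}
For every odd prime $p$ and in every rank, $\Omega(G/H)\simeq_pX\times\Omega Y$, where:
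{\small
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Type}&G/H&X&Y\\ \hline
AI&SU(2n+1)/SO(2n+1)&*&G/H\\
&SU(2n)/SO(2n)&S^{2n-1}&S^{4n-1}\times SU(2n)/Sp(n)\\ \hline
AII&SU(2n)/Sp(n)&*&G/H\\ \hline
AIII&U(n)/(U(m)\times U(l))&U(m)&SU(n)/SU(l)\\ \hline
BDI&SO(n)/(SO(m)\times SO(l))&SO(m)\times S(l)&S(n)\times SO(n')/SO(l')\\ \hline
CI&Sp(n)/U(n)&U(n')/SO(n')&Sp(n)/Sp([n/2])\\ \hline
CII&Sp(n)/(Sp(m)\times Sp(l))&Sp(m)&Sp(n)/Sp(l)\\ \hline
DIII&SO(2n+2)/U(n+1)&U(n')/SO(n')&Sp(n)/Sp([n/2])\\ \hline
\end{array}
\]}%
For Grassmannians $n=m+l$ and $1\leq m\leq l$. The space $S(n)$ is $S^{n-1}$ if $n$ is even and a point if $n$ is odd. \qed
\end{Thm}

Apart from the Stiefel manifolds, the spaces in the last two columns are decomposed in \cite{MNT}. For the Stiefel manifolds we have the following, with no bound on the rank.

\begin{Thm}\label{stiefel}
Let $W$ be one of the Stiefel manifolds in the last column of the table. Then $\Omega W\simeq\prod_{i\in\Z/(p-1)}F_i$. The space $F_i$ is built by fibrations from $\Omega S^{2d_1-1},\dots,\Omega S^{2d_r-1}$, where $d_1<\dots<d_r$ are the $d\equiv i$ for which $H^*(W)$ has a generator in dimension $2d-1$.

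If $r\geq2$, then $F_i$ is indecomposable unless $p^{\min(2,r-1)}$ divides $d_1-1$ or $d_r$. In any product decomposition of $F_i$, the generators corresponding to $d_2,\dots,d_{r-1}$ lie in a single factor.
\end{Thm}

\begin{proof}
Write $W=G/K$ with $G$ and $K$ simply-connected. There is a chain of standard inclusions from $K$ to $G$ whose successive quotients are $p$-locally odd spheres. Theorem \ref{natural} and Lemma \ref{spheres}, applied to this chain, prove the first paragraph.

The $d_s$ form an arithmetic progression with difference $p-1$. In every row of the table we have $d_r-1<2(d_1-1)$. So the $(2d_r-2)$-skeleton $C$ of $F_i$ has one cell in each dimension $2j$, for $j\in J=\{d_1-1,\dots,d_r-1\}$. Bott's generating map and a retraction $SU(N)\to G$ give a map
\[\CP^{d_r-1}\to\Omega SU(N)\to\Omega G\to F_i,\]
which is onto $H_*(C)$ by Lemma \ref{homology}. Use the Chern character to regard $K(\CP^{d_r-1})_{(p)}$ as a subring of $\Q[t]/(t^{d_r})$. Then $\widetilde K(C)_{(p)}$ is its intersection with the span of the $t^j$, $j\in J$.

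By the integrality of the Artin--Hasse exponential, the subring is generated by the series $x$ with $t=x+x^p/p+x^{p^2}/p^2+\cdots$. Put $j'=j+p-1$ and $j''=j+2p-2$. Then $\widetilde K(C)_{(p)}$ has the basis
\[x^j=t^j-\frac jp\,t^{j'}+\frac{j(j+2p-1)}{2p^2}\,t^{j''}+\cdots\qquad(j\in J).\]
Projection onto a factor of $F_i$ restricts to a self-map $e$ of $C$ with $e^*t^j=\lambda_jt^j$ and $\lambda_j\in\{0,1\}$. The coefficients of $x^{j'}$ and $x^{j''}$ in $e^*x^j$ are
\[-(\lambda_{j'}-\lambda_j)\frac jp\qquad\text{and}\qquad(\lambda_{j''}-\lambda_j)\frac{j(j+2p-1)}{2p^2}-(\lambda_{j'}-\lambda_j)\frac{jj'}{p^2}.\]
They lie in $\Z_{(p)}$ whenever the indices lie in $J$.

Suppose that $\lambda_j\neq\lambda_{j'}$. The first coefficient gives $p\mid j$, so $\lambda$ does not change at either neighbouring step. If $j''\in J$, the second coefficient is $\pm j(1-j)/2p^2$, so $p^2\mid j$. If $j-p+1\in J$, the second coefficient for $x^{j-p+1}$ is $\pm(j-p+1)(j+p)/2p^2$, so $p^2\mid j+p$. These cannot both hold. Hence $j=d_1-1$ or $j+p=d_r$, with the stated divisibility.

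If instead $\lambda$ is constant, then one factor is rationally trivial and torsion free, so it is contractible.
\end{proof}

\subsection{Exceptional cases}

Decompositions \eqref{form} are given in \cite[Theorem 5.8 and Section 6.2]{KOT} for $G_2$, $F_4$ and $E_6$ when $p\geq5$, for $E_7$ when $p\geq7$, and for $E_8$ when $p\geq11$. The space $EIV=E_6/F_4$ is exterior at every prime.

The degrees of $E_7$ are $2,6,8,10,12,14,18$, and those of $E_8$ are $2,8,12,14,18,20,24,30$. We use the following facts from \cite{MNT}.
\begin{itemize}
\item $H^*(E_7/F_4;\Z)$ is exterior on classes of dimensions $19,27,35$ (see also \cite[Section 4]{Da}).
\item At $p=5$ we have $\cP^1x_{27}=x_{35}$ in $H^*(E_7)$.
\item At $p=7$ the weight $0$ factors of $Spin(16)$, $E_7$ and $E_8$ are $B(11,23)$, $B(11,23,35)$ and $B(23,35,47,59)$.
\end{itemize}

In types $G$, $EVI$, $EVII$ and $EIX$ we have $H=K\cdot SU(2)$ or $H=K\cdot T^1$, where $K$ is $SU(2)$, $Spin(12)$, $E_6$ and $E_7$ respectively. In each case $K$ has Dynkin index one, so $G/K$ is $3$-connected. The group $H/K$ is $p$-locally $S^3$ or $S^1$. Hence $H/K\to G/K$ is null homotopic, and
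\begin{equation}\label{small}
\Omega(G/H)\simeq H/K\times\Omega(G/K).
\end{equation}

\subsubsection{Type $G$}
Here $G/K=SO(7)/SO(5)\simeq_pS^{11}$. So $\Omega(G_2/SO(4))\simeq_pS^3\times\Omega S^{11}$ for every odd $p$.

\subsubsection{Type $EVII$}
The centralizer of $F_4$ in $E_7$ contains a connected subgroup of type $A_1$ with maximal torus $T^1$. Choose in this subgroup an element $w$ inverting $T^1$, and a path $w_s$ from $w$ to $1$. Conjugation by $w$ preserves $E_6$, inverts its centre and fixes $F_4$. It is therefore the involution $\theta$ defining $EIV$.

By \cite{Ha2}, the map $u(gF_4)=g\theta(g)^{-1}$ and the inclusion of $F_4$ give an equivalence $E_6/F_4\times F_4\simeq_pE_6$. The formula $gF_4\mapsto gw_sg^{-1}w_s^{-1}$ is a null homotopy of $u$ in $E_7$. By Lemma \ref{null} and \eqref{small}, for every odd $p$,
\[\Omega EVII\simeq_pS^1\times E_6/F_4\times\Omega(E_7/F_4).\]

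\subsubsection{Type $EV$, $p=5$}
Apply Theorem \ref{natural} to $SU(8)\to E_7$. By the Appendix, $\varphi^*$ is nonzero modulo $5$ on the primitives of degrees $2$, $6$ and $8$. As $E_7$ has no odd degrees, $F_1=S^9$ and $F_3=B(5,13)$. The factor $F_0$ has type $(4;12)$, and $\pi_{21}(S^7)=0$ at $5$ \cite{To}. So $F_0\simeq S^7\times\Omega S^{23}$ by Lemma \ref{spheres}.

The weight $2$ factor of $SU(8)$ has dimension $14$, so it maps trivially to the $18$-connected space $E_7/F_4$. A dimension count shows that the Serre spectral sequence of $F_4\to E_7\to E_7/F_4$ collapses. Hence Lemma \ref{quotient} applies, and $F_2\simeq\Omega(E_7/F_4)$.

\subsubsection{Type $EVI$, $p=5$}
We first construct a map
\begin{equation}\label{toB}
E_7/F_4\longrightarrow B=B(27,35)
\end{equation}
which is injective in cohomology. On the $35$-skeleton, collapse the bottom cell and include the quotient in $B$. The other cells have dimensions $46,54,62,81$. The $5$-primary stems $10,18,26,34,53$ are zero \cite{Ra}, and all the groups of $S^{27}$ and $S^{35}$ involved are $5$-locally stable. So the map extends over the $62$-skeleton, and $\pi_{80}(B)$ injects into the stable group $\pi_{80}(S^{35})$.

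For the top cell we use an argument of Davis \cite[Section 4]{Da}. No cell of the manifold $E_7/F_4$ has positive dimension divisible by $4$, so its stable normal bundle is $5$-locally trivial. By Atiyah duality the attaching map of the top cell is stably trivial. The last obstruction therefore vanishes.

Now apply Theorem \ref{natural} to $Spin(11)\to E_7$. The map $\varphi^*$ is nonzero modulo $5$ in degree $2$, and hence in degree $6$ by $\cP^1$. The ring $H^*(E_7/Spin(12)\cdot T^1)$ is the quotient of $H^*(B(Spin(12)\cdot T^1))$ by the ideal generated by $\widetilde H^*(BE_7)$. It has no generators in dimensions $16$ and $20$ \cite[Theorem 6]{DZ}. So $\varphi^*$ is also nonzero in degrees $8$ and $10$.

As before, $F_0\simeq S^7\times\Omega S^{23}$. The weight $2$ factor of $Spin(11)$ has cells in dimensions $3,11,14,19,22,30,33$, in which $B$ has no homotopy. Lemma \ref{quotient} and \eqref{toB} give $F_2\simeq\Omega B$. Thus
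\[\Omega(E_7/Spin(11))\simeq_5S^7\times\Omega S^{23}\times\Omega B(27,35).\]
This space has trivial $\pi_{10}$, so $\pi_{11}(Spin(11))\to\pi_{11}(E_7)$ is onto. We may therefore choose the sphere in $Spin(12)\simeq S^{11}\times Spin(11)$ to be null homotopic in $E_7$. Lemma \ref{null} and \eqref{small} supply the further factors $S^{11}$ and $S^3$ of $\Omega EVI$.

\subsubsection{Type $EVIII$, $p=7$}
For $Spin(16)\to E_8$ the map $\varphi^*$ is nonzero modulo $7$ in degrees $2,8,12,14$; see \cite{HK} and \cite[Section 5.2]{KOT}. Since $E_8$ has no primitives of weight $4$, the fibre in that weight is $B(7,19)$. The factor $F_2$ has type $(8;20)$, and $\pi_{37}(S^{15})=0$ at $7$. So $F_2\simeq S^{15}\times\Omega S^{39}$. Proposition \ref{seven} with $r=2$ gives $F_0\simeq S^{11}\times\Omega B(35,47,59)$.

\subsubsection{Type $EIX$, $p=7$}
The ring $H^*(E_8/E_7\cdot T^1;\Z)$ is generated in dimensions $2,12,20,30$ \cite[Theorem 7]{DZ}. As in type $EVI$, it follows that for $E_7\to E_8$ the map $\varphi^*$ is nonzero modulo $7$ in degrees $2,8,12,14,18$. The fibre in weight $4$ is $S^{19}$, and $F_2\simeq\Omega S^{39}$ by Lemma \ref{spheres}. Proposition \ref{seven} with $r=3$ gives $F_0\simeq S^{11}\times\Omega B(47,59)$. Now use \eqref{small}.

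\medskip
The results are collected below. The last column is proved in Section \ref{exponents}.

\begin{Thm}\label{exceptional}
There are the following $p$-local homotopy equivalences and exponent bounds.
{\small
\[
\begin{array}{|c|c|l|c|}
\hline
\text{Type}&p&\text{Homotopy type of }\Omega(G/H)&\text{Exponent}\\ \hline
G&3&S^3\times\Omega S^{11}&\leq3^5\\ \hline
EV&5&B(5,13)\times S^7\times S^9\times\Omega S^{23}\times\Omega(E_7/F_4)&\leq5^{19}\\ \hline
EVI&5&S^3\times S^7\times S^{11}\times\Omega S^{23}\times\Omega B(27,35)&\leq5^{18}\\ \hline
EVII&3&S^1\times E_6/F_4\times\Omega(E_7/F_4)&\\
&5&S^1\times B(9,17)\times\Omega(E_7/F_4)&\leq5^{19}\\ \hline
EVIII&7&B(7,19)\times S^{11}\times S^{15}\times\Omega S^{39}\times\Omega B(35,47,59)&\leq7^{31}\\ \hline
EIX&7&S^3\times S^{11}\times S^{19}\times\Omega S^{39}\times\Omega B(47,59)&\leq7^{30}\\ \hline
\end{array}
\]}%
\qed
\end{Thm}

\section{Limits of the decompositions}

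Call a space \emph{even} if its mod $p$ cohomology is concentrated in even dimensions. If $Y$ is simply-connected and exterior, then $\Omega Y$ is even, by the Eilenberg--Moore spectral sequence. Say that $\Omega N$ \emph{separates} at $p$ if $\Omega N\simeq_pX\times L$ with $X$ exterior and $L$ even. We rule out this weaker property in all the remaining cases.

\subsection{Impossibility at odd primes}

Let $R(G)$ be the image of $H^*(G/T)\to H^*(G)$, where $T$ is a maximal torus. By \cite{Kac}, $R(G)$ is the quotient of $H^*(G/T)$ by the ideal generated by $H^2$, and $H^*(G)$ is the tensor product of $R(G)$ with an exterior algebra on odd classes. Moreover,
\[
R(G)=\begin{cases}
\F_3[x_8]/(x_8^3)&G=F_4,E_6,E_7,\ p=3,\\
\F_3[x_8,x_{20}]/(x_8^3,x_{20}^3)&G=E_8,\ p=3,\\
\F_5[x_{12}]/(x_{12}^5)&G=E_8,\ p=5.
\end{cases}
\]
For dimensional reasons $\cP^1$ vanishes on $R(G)$. Up to units, $x_8$ and $x_{12}$ are $\beta\cP^1x_3$, and $x_{20}=\beta\cP^3x_7$. In particular $x_8$ restricts nontrivially from $E_6$ and $E_7$ to $F_4$.

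We need a standard fact about the Eilenberg--Moore spectral sequence converging to $H^*(\Omega G)$. For each of these even generators $x$, the transpotence $[x^{p-1}|x]$ is nonzero in $E_\infty$ \cite{Kane1,Kane2}. Indeed, if $x=\beta\cP^mu$ with $|u|=2m+1$, then $d_{p-1}\gamma_p[u]$ is a nonzero multiple of $[x]$. The boundaries lie in the ideal generated by the classes $[x]$, and $E_p$ is concentrated in even dimensions.

\begin{Prop}\label{obstruction}
Let $G'$ be one of the groups above, and let $x\in H^{2k}(G')$ be one of the generators of $R(G')$. Put $n=2p(k-1)$. Let $j\colon G'\to N$ be a map to a simply-connected finite complex, and suppose that:
\begin{enumerate}
\item $x=j^*y$ for some $y\in H^{2k}(N)$;
\item $\cP^{k-1}y=\sum_sa_sb_s$ for classes $a_s,b_s$ of positive even dimension with $j^*\cP^1a_s=j^*\cP^1b_s=0$;
\item $\Omega j$ induces zero on $H_n(-;\Q)$.
\end{enumerate}
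Then $\Omega N$ does not separate at $p$.
\end{Prop}

\begin{proof}
Let $V$ be the product of mod $p$ Eilenberg--Mac Lane spaces with fundamental classes $\iota,\alpha_s,\beta_s$ in the dimensions of $y,a_s,b_s$. Let $E$ be the fibre of
\[\cP^{k-1}\iota-\sum_s\alpha_s\beta_s\colon V\longrightarrow K(\F_p,n+2).\]
By (2), the map $N\to V$ classifying these classes lifts to $h\colon N\to E$.

The Adem relation $\cP^1\cP^{k-1}=k\cP^k$ gives $k\iota^p=\sum(\cP^1\alpha_s\cdot\beta_s+\alpha_s\cdot\cP^1\beta_s)$ in $H^*(E)$. Hence
\[k[\iota^{p-1}|\iota]-\sum_s\bigl([\cP^1\alpha_s|\beta_s]+[\alpha_s|\cP^1\beta_s]\bigr)\]
is a cycle in the bar complex of $H^*(E)$. It has filtration $-2$, so it is a permanent cycle in the Eilenberg--Moore spectral sequence. Let $\tau\in H^{2kp-2}(\Omega E)$ represent it. By (1) and (2), $hj$ pulls the cycle back to $k[x^{p-1}|x]$. In each case $p\nmid k$. Therefore $\Omega(hj)^*\tau\neq0$.

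Suppose that $\Omega N\simeq X\times L$ with $X$ exterior and $L$ even. The loop product of the two inclusions $i_X$ and $i_L$ is again an equivalence. So $\Omega j\simeq(i_Xg_X)\cdot(i_Lg_L)$, where $g_X\colon\Omega G'\to X$ and $g_L\colon\Omega G'\to L$ factor through $\Omega j$.

The space $\Omega V$ is a product of odd dimensional Eilenberg--Mac Lane spaces, so every map $L\to\Omega V$ is null homotopic. Thus $\Omega h\circ i_L$ factors through a map $w\colon L\to K(\F_p,n)$. Since $L$ is even, $w$ is the reduction of a $\Z_{(p)}$-class. By Bott's theorem $\Omega G'$ is even and torsion free, so (3) gives $g_L^*w=0$. Hence $\Omega h\circ i_Lg_L$ is null homotopic.

As $\Omega h$ is a loop map, it follows that $\Omega(hj)$ factors through $g_X$. But $H^*(X)$ is generated by odd classes and $\Omega G'$ is even, so $g_X$ is zero on reduced cohomology. This contradicts $\Omega(hj)^*\tau\neq0$.
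\end{proof}

\begin{Thm}\label{eleven}
The space $\Omega(G/H)$ does not separate at $3$ in types $FI$, $FII$, $EI$, $EII$, $EIII$, $EV$, $EVI$, $EVIII$ and $EIX$. It does not separate at $5$ in types $EVIII$ and $EIX$.
\end{Thm}

\begin{proof}
Put $N=G/H$, and let $j$ be the composite $G'\subset G\to N$, where:
\[
\begin{array}{|c|c||c|c|c|}
\hline
G&p&G'&k&n\\ \hline
F_4,E_6,E_7&3&F_4&4&18\\
E_8&3&E_8&10&54\\
E_8&5&E_8&6&50\\ \hline
\end{array}
\]
We check the hypotheses of Proposition \ref{obstruction}, beginning with (3). The rational homotopy of $N$ can be read from \cite[Theorem 5.8]{KOT}. The image of $H_*(\Omega G';\Q)$ is generated by classes in the dimensions where both $\Omega G'$ and $\Omega N$ have rational homotopy. These dimensions lie in $\{14,22\}$ if $G'=F_4$, and in $\{34,38,46,58\}$ if $G'=E_8$. In neither case is $n$ a sum of them.

Next consider $EI$. In the fibration $E_6\to N\to BH$ the class $x_8=\beta\cP^1x_3$ is transgressive, and $H^9(BH)=0$. This gives (1). By \cite{Is}, $H^*(N)=\F_3[e_8]/(e_8^3)\otimes\Lambda(e_9,e_{17})$, which is zero in dimension $20$. This gives (2).

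In the other cases $H$ has maximal rank. Then $j^*$ factors through $R(G)$, so $j^*\cP^1=0$. It suffices to show that $y$ exists, and that $H^*(N)$ is even and has no algebra generator in dimension $n+2$.

Except for $EIX$ at $3$, the group $H$ has no $p$-torsion. The Leray--Hirsch theorem for $H/T\to G/T\to N$ then shows that $H^*(N)$ is even and that
\[H^*(G/T)\cong H^*(N)\otimes_{H^*(BH)}H^*(BT).\]
So the quotient of $H^*(N)$ by the ideal generated by $\widetilde H^*(BH)$ is $R(G)$. Hence $y$ exists, and the generators of $H^*(N)$ lie in the dimensions of those of $H^*(BH)$ and $R(G)$. These are at most $16$ in types $FI$, $FII$, $EII$, $EIII$ and $EV$, and at most $36$ when $G=E_8$. In each case this is less than $n+2$.

There remain $EVI$ and $EIX$ at $3$. Write $H=K\cdot SU(2)$ and let $N'=G/K\cdot T^1$. This is an $S^2$-bundle over $N$ with structure group $SO(3)$. So $H^*(N')=H^*(N)[t]/(t^2-c)$, with $|t|=2$ and $c\in H^4(N)$. By \cite[Theorems 6 and 7]{DZ}, $H^*(N')$ is generated in dimensions $2,8,12,18$ for $EVI$ and $2,12,20,30$ for $EIX$. Hence $H^*(N)$ is even and has no generator in dimension $20$ or $56$, respectively.

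Finally we need $y$ for $EIX$. All the spaces in the fibration $E_7/T^7\to E_8/T\to N'$ are even. So the sequence of indecomposables
\[QH^{20}(N')\to QH^{20}(E_8/T)\to QH^{20}(E_7/T^7)=0\]
is exact, and $x_{20}$ comes from $H^{20}(N')$. Since $t$ maps to zero in $H^*(E_8)$, it comes from $H^{20}(N)$.
\end{proof}

\subsection{The prime $2$}\label{two}

The next lemma is a projective plane argument of the kind introduced by Browder and Thomas \cite{BT}.

\begin{Lem}\label{onemodfour}
Let $X$ be a simply-connected, $2$-local, exterior $H$-space. If all its generators have dimension $1$ modulo $4$, then $X$ is contractible.
\end{Lem}

\begin{proof}
Otherwise choose a nonzero primitive $x\in H^*(X)$ of maximal dimension. Squares vanish, so $x$ is indecomposable, and $|x|=4m+1$ with $m\geq1$. The projective plane $P$ of $X$ has an exact sequence
\[\widetilde H^*(X)\xrightarrow{\bar\Delta}\widetilde H^*(X\wedge X)\xrightarrow{\lambda}H^{*+2}(P)\longrightarrow\widetilde H^{*+1}(X)\xrightarrow{\bar\Delta}\cdots\]
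of modules over the Steenrod algebra. The class $x$ lifts to a class $y$ with $y^2=\lambda(x\otimes x)$ \cite{BT}. By maximality $Sq^1x=Sq^{4m}x=0$, so $Sq^1y$ and $Sq^{4m}y$ lie in the image of $\lambda$. The relation $Sq^{4m+2}=Sq^2Sq^{4m}+Sq^1Sq^{4m}Sq^1$ now gives
\[x\otimes x=Sq^2c+Sq^1c'+\bar\Delta z\]
for some $c,c',z$. Project to $QH^*(X)\otimes QH^*(X)$. The first two terms vanish for dimensional reasons. The class $z$ has even dimension and so is decomposable. Hence the last term is a sum of elements $a\otimes b+b\otimes a$. But $x\otimes x$ is not such a sum.
\end{proof}

\begin{Prop}\label{primetwo}
The spaces of types $AII$, $AIII$, $CII$ and $EIV$, the odd spheres, $S^8$ and $SO(10)/(SO(2)\times SO(8))$ have decompositions \eqref{form} at $2$. For a symmetric space not isomorphic to one of these, the loop space does not separate at $2$.
\end{Prop}

\begin{proof}
Odd spheres and the spaces of types $AII$ and $EIV$ are exterior. Types $AIII$ and $CII$ follow from \eqref{grass}. We have $\Omega S^8\simeq S^7\times\Omega S^{15}$. The bundle $SO(10)/SO(8)\to S^9$ has a section, so \eqref{grass} gives $S^1\times S^7\times\Omega S^9\times\Omega S^{15}$ in the last case.

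Conversely, suppose that $\Omega(G/H)\simeq_2X\times L$ with $X$ exterior and $L$ even. Then $\Omega(G/H)$ is torsion free. This excludes the spaces with $\pi_2\cong\Z/2$. These are $SU(n)/SO(n)$ for $n\geq3$, type $BDI$ with $m\geq3$, and types $G$, $FI$, $EI$, $EII$, $EV$, $EVI$, $EVIII$ and $EIX$. It also excludes $CI$ with $n\geq2$, and $BDI$ with $m=2$ and $n\geq5$ odd. For these the loop space is $S^1\times\Omega W$, where $W=Sp(n)/SU(n)$ or $SO(n)/SO(n-2)$, and the first nonzero homotopy group of $W$ is $\Z/2$.

In the other cases, note that $X$ is an $H$-space whose generators correspond to the odd rational homotopy of $\Omega(G/H)$. After removing a circle factor if necessary, we may take $X$ to be a simply-connected retract of $\Omega(G/H)$.

For $S^{2l}$ and $SO(2l+2)/(SO(2)\times SO(2l))$ with $l\geq2$, we get $X=S^{2l-1}$. So $l=2$ or $4$ by \cite{Ad1}, and these four spaces are on the list. For $SO(2n)/U(n)$ with $n\geq4$ the generators have dimensions $5,9,\dots$, and for $EVII$ they have dimensions $9$ and $17$. Lemma \ref{onemodfour} excludes these. The smaller members of the families considered are $S^2$ and $\CP^3$, which are of type $AIII$.

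For $FII$ and $EIII$ we get $X=S^7$. Each of the maps
\[F_4/Spin(9)\to E_6/Spin(9)\to E_6/Spin(10)\to EIII\]
is onto on $\pi_8$. So in either case $S^7$ is a retract of $\Omega FII$. This is impossible, because $2$-locally $\pi_{21}(S^7)\cong\Z/8\oplus\Z/4$ \cite{To}, while $\pi_{22}(FII)\cong\Z/4$ \cite{Mi}.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{main}
Let $G/H$ be a compact, simply-connected, irreducible symmetric space with $G$ simple, and let $p$ be any prime. The following are equivalent.
\begin{itemize}
\item[(a)] $\Omega(G/H)\simeq_pX\times\Omega Y$, with $X$ and $Y$ exterior and $Y$ simply-connected.
\item[(b)] $\Omega(G/H)\simeq_pX\times L$, with $X$ exterior and $L$ even.
\item[(c)] The pair $(G/H,p)$ satisfies one of the four conditions listed in the Introduction.
\end{itemize}
\end{Thm}

\begin{proof}
We noted above that (a) implies (b). Theorem \ref{eleven} and Proposition \ref{primetwo} show that (b) implies (c). That (c) implies (a) follows from Theorems \ref{classical} and \ref{exceptional}, Proposition \ref{primetwo}, and the known cases recalled at the start of Section 4.2.
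\end{proof}

\begin{Rem}
Some finer questions remain. We have not found the indecomposable factors when (b) fails. We have not shown that the factors in Theorem \ref{stiefel} are loop spaces in general, as the low rank factors in \cite{Be} are. Also, \eqref{toB} shows that $E_7/F_4$ is built from odd spheres by fibrations at $5$. At $3$ this is a conjecture of Mimura, recorded in \cite[Section 4]{Da}, which we neither use nor prove.
\end{Rem}

\section{Exponents}\label{exponents}

Let $\exp_p(Z)$ be the least power of $p$ annihilating the $p$-torsion of $\pi_*(Z)$. For odd $p$ we have $\exp_p(S^{2n+1})\leq p^n$ \cite{CMN,Ne}. We also use the following estimate from \cite{DT}. If $F\to E\to S^{2n+1}$ is a fibration of simply-connected spaces and the cokernel on $\pi_{2n+1}$ has order at most $p^r$, then
\[\exp_p(E)\leq p^r\max(\exp_p(F),p^n).\]

\begin{Prop}
The exponent bounds in Theorem \ref{exceptional} hold.
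\end{Prop}

\begin{proof}
Let $p\geq5$. Suppose that $E$ is built from $s\leq3$ odd spheres whose dimensions increase in steps of $2(p-1)$ up to $2d-1$, each stage fibring over its top sphere. By \cite{To}, the group $\pi_{2d-2}$ of the last fibre has order at most $p^{s-1}$. Induction on $s$ gives $\exp_p(E)\leq p^{d+s-2}$.

This applies to the spaces $B(\ldots)$ in the table and, by \eqref{toB}, to $E_7/F_4$ at $5$. It gives $5^{18}$ for $B(27,35)$, $5^{19}$ for $E_7/F_4$, $7^{30}$ for $B(47,59)$ and $7^{31}$ for $B(35,47,59)$. The other factors in each of these rows have smaller bounds. Type $G$ involves only spheres.
\end{proof}

\section*{Appendix}

We show that $QH^*(BE_7;\F_5)\to QH^*(BSU(8);\F_5)$ is nonzero in dimensions $4$, $12$ and $16$. The corresponding statement for $p>5$ is in the Appendix of \cite{KOT}.

Since $E_7$ has no $5$-torsion, $H^*(BE_7;\Z_{(5)})$ is the ring of Weyl group invariants. Let $t_1,\dots,t_8$ be the usual coordinates for $SU(8)$. Write $s_d$ for their power sums and $c_d$ for their elementary symmetric functions, so that $s_1=0$. The $56$-dimensional representation of $E_7$ has weights $\pm(t_i+t_j)$. Hence $I_d=\sum_{i<j}(t_i+t_j)^d$ is invariant for even $d$. The binomial theorem gives
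\begin{align*}
I_2&=6s_2,\\
I_6&=-24s_6+15s_2s_4+10s_3^2,\\
I_8&=-120s_8+28s_2s_6+56s_3s_5+35s_4^2.
\end{align*}
As $s_5=5(c_5-c_2c_3)$, the invariant
\[\tfrac15(6I_8+7s_2I_6)=-144s_8+336s_3(c_5-c_2c_3)+42s_4^2+21s_2^2s_4+14s_2s_3^2\]
is integral. For even $d$ we have $s_d\equiv-dc_d$ modulo decomposables. So $I_2$, $I_6$ and this last invariant are congruent to $-12c_2$, $144c_6$ and $1152c_8$. None of these coefficients is divisible by $5$.

\end{document}
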